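\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bD}{\mathbf D}
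\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}

\title[Optimal covers for strongly semistable reduction]{Optimal covers for strongly semistable reduction of syzygy bundles on Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite covers of a $p$-adic Fermat curve on which a syzygy bundle of powers of the coordinates acquires strongly semistable reduction. The answer is a criterion of N\'eron--Ogg--Shafarevich type. It holds in every rank $n<p-1$ at primes of good reduction, and it is stable under $p$-adic perturbation of the bundle. A star-like model on whose lines the bundle is trivial exists precisely on the covers which dominate one explicit \'etale cover. For bundles of rank two with infinite monodromy, this cover has degree $q^2-1$ for an explicit power $q$ of $p$. If moreover the obvious reduction is not strongly semistable and $p$ avoids a finite set, the degrees of the covers with strongly semistable reduction are exactly the multiples of $q(q-1)$ and the multiples of $q^2-1$. For Brenner's example this corrects a theorem of Hahn and Werner and gives its optimal form.
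\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Narasimhan and Seshadri, stable vector bundles of degree zero on a compact Riemann surface come from unitary representations of its fundamental group. On a $p$-adic curve, Deninger and Werner \cite{DW1,DW2} attach a representation to every vector bundle which has strongly semistable reduction of degree zero after pullback to a finite cover. Xu \cite{Xu} showed that a condition of this kind describes the image of the representations under Faltings' $p$-adic Simpson correspondence \cite{Fal}. Whether such a cover exists for every semistable bundle is a basic question of the theory; see \cite{XZ} for a recent account. We study a finer question: \emph{which} covers work, and how small can their degree be?

The standard test case is Brenner's bundle $\Syz(x^2,y^2,z^2)(3)$ on the Fermat curve of degree $d$, whose obvious reduction need not be strongly semistable \cite{Br}. Hahn and Werner \cite[Theorem 4.3]{HW} consider bundles $\Syz(f_0,\dots,f_n)(\rho)$, where the degrees $d_i$ of the $f_i$ satisfy $d_i\le\rho$ and $\sum d_i=n\rho$. Under an admissibility condition they extend such a bundle to a star-like model of a plane curve, so that it is trivial on each line of the special fiber. Hahn \cite{Ha} extended this beyond plane curves. For Brenner's bundle, \cite[Theorem 5.1]{HW} asserts that a cover of degree two has a model on whose components the bundle is trivial.

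Our first main result, Theorem \ref{thm:main}, treats all degrees $d_i<\rho<d$ with $\sum d_i=n\rho$ and all forms $f_i\equiv x_i^{d_i}\bmod p$ on a generalized Fermat curve of degree $d$ with good reduction, for $p>n+1$. It gives a necessary and sufficient condition for the pullback to a given cover to have strongly semistable reduction. It also shows that a star-like model with a trivial bundle on each line exists if and only if the cover factors through one explicit \'etale cover. We first identify the syzygy bundle with a summand of a Hodge bundle, in such a way that the syzygy relation becomes the residue theorem. Then we apply a criterion of N\'eron--Ogg--Shafarevich type, Theorem \ref{thm:nos}, which holds for such summands on arbitrary curves.

Our second main result, Theorem \ref{thm:degrees}, computes the possible degrees in rank two. For Brenner's bundle it reads as follows. Let $d\ge5$ with $d\ne6,10$, let $p\ge5$ be prime to $d$, and let $q>1$ be the least power of $p$ with $q\equiv\pm1\bmod d$. Star-like models with a trivial bundle on each line occur exactly in the degrees divisible by $q^2-1$. If the obvious reduction is not strongly semistable, then the least degree of a cover with strongly semistable reduction is at most $q(q-1)$. Outside a finite set of primes depending on $d$, the set of all such degrees is
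\[
q(q-1)\,\Z_{>0}\ \cup\ (q^2-1)\,\Z_{>0}.
\]
In particular, the degree asserted in \cite[Theorem 5.1]{HW} is not correct: for $d=5$ and $p=11$ one needs degree $120$, see Remark \ref{rem:HW}. The qualitative conclusion drawn there remains true, and Proposition \ref{prop:allp} proves it at every prime with an explicit \'etale cover.\footnote{As we remember it, the preprint \cite{An}, which we could not consult, asserted that for large $p$ no cover exists when the reduction is stable but not strongly semistable. Brenner's bundle is incompatible with such an assertion.}

We do not determine the optimal degrees at the finitely many excluded primes. Some exclusion is necessary, since Proposition \ref{prop:exception} gives a syzygy bundle for which $q(q-1)$ is not optimal.

Several ingredients come from elsewhere. Lattices spanned by the image of the Hodge--Tate map are used by Pilloni and Stroh \cite{PS} and rest on a theorem of Fargues \cite{Far}. Our families of curves are those of Deligne and Mostow \cite{DM}. The question of when the obvious reduction is strongly semistable was settled in rank two by work of Han and Monsky, see Brinkmann and Kaid \cite{BK}. The stable reduction of three point covers with group $\SL_2(\F_p)$ is due to Bouw and Wewers \cite{BW}. The facts we need for $\SL_2(\F_q)$ are proved here by an argument modeled on the canonical subgroup.

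\subsection{Structure of this paper}
Section \ref{sec:pre} contains background on models, ramification and the Hodge--Tate map. In Section \ref{sec:nos} we prove the general criterion, and in Section \ref{sec:syz} we apply it to syzygy bundles. Section \ref{sec:two} computes the degrees in rank two. Section \ref{sec:ex} treats Brenner's bundle and an exceptional prime.

\section{Preliminaries}\label{sec:pre}

Let $K=\overline{\Q}_p$, with valuation ring $R$, maximal ideal $\fm$ and residue field $k$. Curves over $K$ are smooth, projective and connected. A \emph{cover} is a finite morphism of curves, possibly ramified. Models are flat, proper and finitely presented over $R$. All these objects descend to a finite extension of $\Q_p$, which we use without comment. Any finite set of models of a curve is dominated by a semistable one, equivariantly for a given finite group.

\subsection{Three kinds of reduction}
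A vector bundle on a smooth projective curve over $k$ is strongly semistable if all its Frobenius pullbacks are semistable. Its pullback under any finite morphism is then semistable.

\begin{definition}
A vector bundle on a curve has \emph{strongly semistable reduction} if it extends to a vector bundle on a model which is strongly semistable of degree zero on the normalization of every component of the special fiber. It has \emph{componentwise trivial reduction} if the extension can be chosen trivial on every reduced irreducible component. It has \emph{trivial reduction} if the extension can be chosen trivial on the whole reduced special fiber.
\end{definition}

Each condition implies the preceding one, and all three persist on dominating models and on covers. Allowing extensions over $\Oh_{\C_p}$, as in \cite{DW1,HW}, changes nothing. Indeed, on a suitable model such an extension lies between $p^N\cE$ and $p^{-N}\cE$ for an extension $\cE$ over $R$, and so it descends to $R$.

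The second condition is the conclusion of \cite[Theorem 5.1]{HW}. The third corresponds to \cite[Theorem 4.3]{HW}. To see this, call a model \emph{star-like} if its reduced special fiber is isomorphic to the union $\Sigma_m$ of the coordinate lines through a point of $(\PP^1_k)^m$. We do not require an embedding into a Mustafin variety.

\begin{lemma}\label{lem:star}
Fix $m\ge1$. A vector bundle has trivial reduction if and only if it extends to a vector bundle on a star-like model with $m$ lines which is trivial on each line.
\end{lemma}

\begin{proof}
Trivializations on the lines can be made to agree at the center, and then they glue. Conversely, take an extension with trivial special fiber on a semistable model $\fX$ with at least $m$ components, all smooth. Map each component onto a line of $\Sigma_m$, sending all nodes to the center and using every line. This gives a finite surjection $\fX_k\to\Sigma_m$. Over a finite extension of $\Z_p$, form the pushout of $\fX$ along this map \cite[Th\'eor\`eme 5.4]{Fe}. It is a model with reduced special fiber $\Sigma_m$. The given extension and the trivial bundle on $\Sigma_m$ patch to a vector bundle on it \cite[Th\'eor\`eme 2.2]{Fe}.
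\end{proof}

\subsection{Ramification over the special fiber}
Let $Y\to X$ be an \'etale Galois cover with group $G$. A point $x$ of the Berkovich curve of $X$ over $\C_p$ has decomposition and inertia groups $I_x\subset D_x\subset G$, defined up to conjugacy. If $x$ is of type 2, then $I_x$ is a normal $p$-subgroup of $D_x$. If $x$ is of type 3, then $D_x=I_x$ has a normal Sylow $p$-subgroup with cyclic quotient. For any cover $X'\to X$, the local degrees $[\mathcal H(x'):\mathcal H(x)]$ at the points $x'$ over such an $x$ add up to the degree.

We recall the description by models, cf.\ \cite{Ra}. Let $\fY$ be a $G$-equivariant semistable model with smooth components, such that distinct conjugate components are disjoint. Then $\fY/G$ is semistable. The stabilizer and the pointwise stabilizer of a component are the groups $D_x$ and $I_x$ of the corresponding point of type 2. The stabilizer of a node is the inertia group of every point of type 3 on the corresponding edge. By purity, smooth points on a component with trivial inertia have trivial stabilizer. Hence $Y\to X$ extends to a finite \'etale morphism of models if and only if all inertia groups at points of type 2 and 3 are trivial. In this case we call the cover \emph{unramified}. We use the same word for finite local systems.

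The following variant of Abhyankar's lemma is proved by rigid patching.

\begin{lemma}\label{lem:patch}
Suppose that $N$ is divisible by $|D_x|$ for every point $x$ of type 2 or 3 with $I_x\ne1$. Then $Y\to X$ becomes unramified on a cover of $X$ of degree at most $N$.
\end{lemma}

\begin{proof}
For a node $e$ of $\fY/G$, let $X_e$ be the corresponding open annulus and $Y_e$ a connected component of its preimage. The degree of $Y_e\to X_e$ divides $N$. Let $X'_e\to X_e$ be the disjoint union of copies of $Y_e$ of total degree $N$. For each component $Z$ of the special fiber we extend the covers $X'_e$, $e\in Z$, to the tube of $Z$.

If the inertia at $Z$ is nontrivial, take the appropriate number of copies of a connected component of the preimage of the tube in $Y$.

If it is trivial, then $X'_e$ determines an \'etale algebra of degree $N$ over the completion of $k(Z)$ at $e$. By Krasner's lemma and weak approximation, a single separable monic polynomial over $k(Z)$ defines all these algebras. Lift its coefficients to $K(X)$. The resulting finite morphism to $X$ is isomorphic to $X'_e$ over a thin subannulus of $X_e$ adjacent to $Z$, because the bounded Robba ring is henselian. We glue it to $X'_e$ along this subannulus.

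These pieces glue to a finite morphism $X'\to X$ of degree $N$, which is algebraic by GAGA. The pullback of $Y$ to $X'$ splits over the annuli and over the tubes of the first kind. At all other points the inertia was already trivial. Any connected component of $X'$ is as required.
\end{proof}

\subsection{The Hodge--Tate map}
Let $\cG$ be a finite flat commutative group scheme of $p$-power order, with Cartier dual $\cG^D$. The Hodge--Tate map $\HT\colon\cG\to\omega_{\cG^D}$ sends a homomorphism $\cG^D\to\mathbb G_m$ to the pullback of $dt/t$. It is functorial and commutes with base change. We use the following theorem of Fargues \cite[Th\'eor\`eme 3]{Far}: if $p$ is odd and the base is $R$, then
\begin{equation}\label{eq:fargues}
p^{1/(p-1)}\ \text{kills the cokernel of}\ \HT\otimes1\colon\cG(R)\otimes R\to\omega_{\cG^D}.
\end{equation}
For $p=2$ and the $2^m$-torsion of an abelian scheme, the cokernel is killed by $4$, see \cite[\S1]{PS}.

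\section{A criterion for strongly semistable reduction}\label{sec:nos}

Let $\F$ be a finite field with an embedding $\tau\colon\F\to R/p$. If $\cG$ is a finite flat $\F$-vector space scheme over an $R$-scheme, let $\Omega(\cG)$ be the direct summand of $\omega_{\cG^D}$ on which $\F$ acts through $\tau$. We also write $\HT$ for the $\tau$-linear map $\cG\to\Omega(\cG)$.

\begin{theorem}\label{thm:nos}
Let $\fX$ be a model of a curve $X$, and let $\cE$ be a vector bundle of rank $n<p-1$ on $\fX$ with generic fiber $E$. Suppose that $\cE/p\cong\Omega(\cG)$, where the generic fiber $T$ of $\cG$ is an $\F$-local system of rank $n$. Let $T^{\sss}$ be its semisimplification.
\begin{enumerate}
\item $E$ has strongly semistable reduction if and only if $T^{\sss}$ is unramified.
\item $E$ has componentwise trivial reduction if and only if the decomposition groups of all points of type 2 act trivially on $T^{\sss}$.
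\item $E$ has trivial reduction if and only if $T^{\sss}$ is trivial.
\end{enumerate}
\end{theorem}

The hypotheses are stable under pullback to covers. The proof uses two lemmas.

\begin{lemma}\label{lem:lattice}
Assume that $\fX$ is semistable. Let $0=\cG_0\subsetneq\cG_1\subsetneq\dots\subsetneq\cG_m=\cG$ be flat $\F$-subgroup schemes such that the generic fiber of each $\cG_i/\cG_{i-1}$ extends to an \'etale local system $\cT_i$ on $\fX$. Then $E$ extends to a vector bundle $\Lambda\subset\cE$ with special fiber $\bigoplus_i\cT_i\otimes_\tau\Oh_{\fX_k}$. The construction is equivariant for automorphisms of these data.
\end{lemma}

\begin{proof}
Put $c=1/(p-1)$. Since $nc<1$, there is a rational number $s>c$ with $c+(n-1)s<1$. Put $\pi=p^s$. As $\cT_i$ is normal, the identity of the generic fibers extends to a homomorphism $\cT_i\to\cG_i/\cG_{i-1}$. The sequence
\[
\Omega(\cG_{i-1})\to\Omega(\cG_i)\to\Omega(\cG_i/\cG_{i-1})\to0
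\]
is exact. \'Etale locally on the formal completion of $\fX$, choose bases $(e_{ij})_j$ of the $\cT_i$. Lift $\HT(e_{ij})$ to $\Omega(\cG_i)$, map it to $\cE/p$, and lift the result to a section $w_{ij}$ of $\cE$. We claim that the span $\Lambda$ of the sections $\pi^{i-1}w_{ij}$ has the required properties.

We first restrict everything to an $R$-valued point. Lift $e_{ij}$ to $\cG_i(R)$, and let $v_{ij}\in\cE$ lift the image of this point under $\HT$. Let $\cE_i\subset\cE$ be the preimage of the image of $\Omega(\cG_i)$. Then $w_{ij}-v_{ij}\in\cE_{i-1}$. By \eqref{eq:fargues},
\[
p^c\cE_i\subset\sum_{l\le i}\sum_jRv_{lj}+p\cE .
\]
For $i=m$, Nakayama's lemma shows that the span of the $v_{lj}$ contains $p^c\cE$. The lattice $\Lambda'$ with basis $\pi^{i-1}v_{ij}$ therefore satisfies
\[
\cE_0=p\cE\subset p^{1-c-(n-1)s}\Lambda'\subset\fm\Lambda',\qquad
\pi^{i-1}\cE_{i-1}\subset p^{s-c}\Lambda'\subset\fm\Lambda'\quad(i\ge2).
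\]
Hence the $\pi^{i-1}w_{ij}$ form a basis of $\Lambda'$, and their classes modulo $\fm\Lambda'$ do not depend on the chosen lifts.

Since $\fX_k$ is reduced, an analytic function is integral, or has reduction zero, as soon as this holds at all $R$-valued points. It follows that $\Lambda$ is free, contains $p\cE$, and does not depend on the choices. The same holds for the isomorphism $\bigoplus\cT_i\otimes_\tau\Oh_{\fX_k}\to\Lambda_k$ given by $e_{ij}\mapsto\pi^{i-1}w_{ij}$. Thus the local constructions glue. The result is algebraic because it contains $p\cE$.
\end{proof}

Let a finite group $H$ act on a semistable model $\fZ$ with smooth components. Let $\mathcal N$ be the category of $H$-equivariant vector bundles on $\fZ_k$ which are semistable of degree zero on every component. A morphism in $\mathcal N$ has constant rank on each component, hence on the connected reduced curve $\fZ_k$. So $\mathcal N$ is an abelian category whose objects have finite length. The next lemma is a version of Langton's argument.

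\begin{lemma}\label{lem:JH}
Let $\Lambda,\Lambda'$ be equivariant vector bundles on $\fZ$ with the same generic fiber and with special fibers in $\mathcal N$. Then the special fibers have the same composition factors.
\end{lemma}

\begin{proof}
Work over a discrete valuation ring with uniformizer $t$, and rescale so that $\Lambda\subset\Lambda'$. Let $N\in\mathcal N$ be the kernel of $\Lambda/t\to\Lambda'/t$. If $N=0$, then $\Lambda=\Lambda'$. Otherwise $\Lambda_1=t^{-1}\Lambda\cap\Lambda'$ is a vector bundle strictly containing $\Lambda$, and $\Lambda_1/t$ is an extension of $N$ by $(\Lambda/t)/N$. Replace $\Lambda$ by $\Lambda_1$ and repeat. The process stops because $\Lambda'$ is noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nos}]
Each of the three conditions on $T^{\sss}$ implies that it is unramified. Choose a composition series of $T$. On a sufficiently fine semistable model, the closures of its terms in $\cG$ are flat and its graded pieces extend to \'etale local systems $\cT_i$. In case (2) the $\cT_i$ are constant on each component, and in case (3) they are constant. Lemma \ref{lem:lattice} now shows that the conditions are sufficient, since a bundle trivialized by a finite cover is strongly semistable of degree zero.

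Conversely, let $\Lambda'$ be an extension of $E$ of one of the three kinds. Let $Z\to X$ be the Galois cover trivializing $T$, with group $H$. Choose an equivariant semistable model $\fZ$ as in Section \ref{sec:pre} which maps to both given models of $X$. Lemma \ref{lem:lattice} with $m=1$ yields an equivariant extension on $\fZ$ with special fiber $V\otimes\Oh$, where $V=T\otimes_\tau k$ is regarded as a representation of $H$. Subobjects of $V\otimes\Oh$ in $\mathcal N$ are constant. So its composition factors are the $V_i\otimes\Oh$, where $V_i$ runs through the composition factors of $V$. By Lemma \ref{lem:JH} they are subquotients of the pullback of $\Lambda'_k$.

The stabilizer of a closed point of $\fZ_k$ acts trivially on the fiber of this pullback, hence on all $V_i$. So $T^{\sss}$ is unramified. In case (2), the pullback is trivial on each component, equivariantly for the stabilizer of that component. This stabilizer therefore acts trivially on all $V_i$, and we may choose $\fZ$ so that any given point of type 2 corresponds to a component. In case (3) the same argument applies to $H$ itself.
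\end{proof}

\section{Syzygy bundles as Hodge bundles}\label{sec:syz}

Fix $n\ge2$ and positive integers $d_0,\dots,d_n<\rho<d$ with $\sum d_i=n\rho$. Put $a_i=\rho-d_i$ for $i\le n$, so that $a_0+\dots+a_n=\rho$, and put $a_{n+1}=d-\rho$. Assume that $p\nmid d$. Let $\ell_0,\dots,\ell_n$ be linear forms in two variables over $R$ which are pairwise independent modulo $\fm$. The \emph{generalized Fermat curve} $\fC\subset\PP^n_R$ is the smooth complete intersection given by
\[
(x_0^d:\dots:x_n^d)=(\ell_0(\lambda):\dots:\ell_n(\lambda)),\qquad\lambda\in\PP^1 .
\]
For $n=2$ it is the plane Fermat curve. We denote its generic fiber by $C$ and call the zeros of the $x_i$ \emph{cusps}. Let $f_i$ be forms of degree $d_i$ over $R$ with $f_i\equiv x_i^{d_i}\bmod p$. Put
\[
\cE=\Syz(f_0,\dots,f_n)(\rho)=\ker\Big(\bigoplus_i\Oh_\fC(\rho-d_i)\xrightarrow{(f_i)}\Oh_\fC(\rho)\Big),\qquad
\cE^0=\Syz(x_0^{d_0},\dots,x_n^{d_n})(\rho).
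\]
These are vector bundles of rank $n$ and degree zero with $\cE/p=\cE^0/p$. Their generic fibers are denoted by $E$ and $E^0$.

Away from the cusps, consider the family of cyclic covers of the $\xi$-line
\begin{equation}\label{eq:family}
w^d=\ell_0(\lambda)^\rho\,\det(\xi,\lambda)^{-\rho}\prod_{i=0}^n\ell_i(\xi)^{a_i}.
\end{equation}
Its fibers may be disconnected. Fix a primitive $d$-th root of unity $\zeta\in R$, and let $\gamma$ be the automorphism with $\gamma^*w=\zeta w$. For $j\in(\Z/d)^\times$, the $\zeta^j$-eigenspace in the first cohomology of a fiber has dimension $n$. Indeed, it is the cohomology of a rank one local system on $\PP^1$ with $n+2$ nontrivial local monodromies. Let $\Phi_d$ be the cyclotomic polynomial.

\begin{proposition}\label{prop:hodge}
The neutral component of the kernel of $\Phi_d(\gamma)$ on the Jacobian of \eqref{eq:family} extends to an abelian scheme $\cA$ over $\fC$. The $\zeta$-eigenspace of $\omega_\cA$ is $\cE^0$, and the $\zeta^{-1}$-eigenspace is zero.
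\end{proposition}

\begin{proof}
Near a cusp $x_i=0$, choose $l\ne i$. Use the affine coordinate $\xi=\ell_i/\ell_l$ on the fiber, and put $s=x_i/x_l$ and $w'=(x_l/x_0)^\rho w$. Near $\xi=0$ the equation becomes
\[
w'^d=(\text{unit})\cdot\xi^{a_i}(\xi-s^d)^{-\rho}.
\]
Blowing up the ideal $(\xi,s^d)$ separates the branch sections and creates a node $\xi\eta=s^d$. At this node $w'^d$ is a unit times $\xi^{-d_i}$. The normalization is \'etale locally given by $\xi'\eta'=s^{\gcd(d,d_i)}$. We thus obtain a family of nodal curves over all of $\fC$. Its $\mathrm{Pic}^0$ is a semi-abelian scheme $J$, and $\omega_J$ is the direct image of the relative dualizing sheaf.

On a smooth fiber, $w$ has order $a_i/d\in(0,1)$ at $\ell_i=0$ and order $-\rho/d\in(-1,0)$ at $\xi=\lambda$, measured on the $\xi$-line. So the regular forms in the $\zeta$-eigenspace are
\begin{equation}\label{eq:forms}
x_0^{-\rho}\,w\sum_{i=0}^nr_i\dlog\ell_i(\xi),\qquad r_i\in\Oh_\fC(\rho),\quad\sum r_i=0 .
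\end{equation}
Regularity at the cusps can be tested in codimension one. Along the strict transform of the fiber it means that the $r_i$ are regular. Along the exceptional divisor over $x_i=0$, the function $w'$ has order $-d_i$ in $s$, and $\dlog\xi$ generates the dualizing sheaf. The forms $\dlog(\ell_m/\ell_l)$ with $m\ne i$ vanish there to order at least $d>d_i$. The condition is therefore that $x_i^{d_i}$ divides $r_i$. This identifies the eigenspace with $\cE^0$. It has rank $n$, so it fills the $\zeta$-eigenspace of the cohomology. By Hodge symmetry the $\zeta^{-1}$-eigenspace of $\omega_J$ is zero.

Since $\Phi_d(X)$ and $(X^d-1)/\Phi_d(X)$ generate the unit ideal of $R[X]$, the infinitesimal criterion shows that the kernel of $\Phi_d(\gamma)$ on $J$ is smooth. Its neutral component $\cA$ is semi-abelian. If a fiber had a nonzero toric part, its character group would be a nonzero projective $\Z[X]/\Phi_d$-module, and every primitive $d$-th root of unity would occur in $\omega_\cA$. As $\zeta^{-1}$ does not occur, $\cA$ is an abelian scheme.
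\end{proof}

Let $\mathfrak p$ be the kernel of $\Z[X]/\Phi_d\to k$, $X\mapsto\zeta$, and let $\F$ be its residue field. Put $\cG=\cA[\mathfrak p]^D$. Its generic fiber $T$ is an $\F$-local system of rank $n$. Let $Y\to C$ be the connected \'etale Galois cover cut out by $T$, with group $G\subset\mathrm{GL}_n(\F)$. Choose a Sylow $p$-subgroup $U\subset G$ and put
\[
C_1=Y/U .
\]
This is an \'etale cover of $C$ of degree prime to $p$.

\begin{theorem}\label{thm:main}
Let $p>n+1$, and let $\alpha\colon C'\to C$ be any cover.
\begin{enumerate}
\item $\alpha^*E$ has strongly semistable reduction if and only if $(\alpha^*T)^{\sss}$ is unramified.
\item $\alpha^*E$ has componentwise trivial reduction if and only if the decomposition groups of all points of type 2 act trivially on $(\alpha^*T)^{\sss}$.
\item $\alpha^*E$ extends to a vector bundle on a star-like model which is trivial on each line if and only if $\alpha$ factors through $C_1$.
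\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:hodge} gives $\Omega(\cG)=\cE/p$ for the embedding $\tau\colon X\mapsto\zeta$. Apply Theorem \ref{thm:nos} on $C'$, together with Lemma \ref{lem:star}. The local system $(\alpha^*T)^{\sss}$ is trivial if and only if the image of $\pi_1(C')$ in $G$ is a $p$-group, that is, conjugate to a subgroup of $U$.
\end{proof}

For the remaining primes we still obtain an explicit cover.

\begin{proposition}\label{prop:allp}
Let $p$ be any prime, possibly dividing $d$, and let the $\ell_i$ be pairwise independent over $K$. Let $A$ be the abelian scheme over $C$ constructed as above, and let $m\ge3$ be prime to $p$. Then $E^0$ has trivial reduction on the \'etale cover $Z\to C$ which trivializes $A[p^3m]$.
\end{proposition}

\begin{proof}
Descend to a finite extension $L$ of $\Q_p$. By Raynaud's criterion, $A$ has semistable reduction at every discrete valuation ring of $L(Z)$ containing $\Oh_L$. The toric part vanishes, as in Proposition \ref{prop:hodge}. Take the closure of the graph of the classifying map in the product of a model of $Z$ with the moduli scheme of polarized abelian varieties of level $m$. By the valuative criterion this closure is proper. So $A$ extends to an abelian scheme $\cA$ over a model of $Z$.

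After refining the model, the quotient $E^0$ of $\omega_A$ extends to a locally free quotient $\mathcal F$ of $\omega_\cA$. The points of $\cA[p^3]^D$ give global sections of $\mathcal F/p^3$ via $\HT$. Let $\Lambda\subset\mathcal F$ be the preimage of their span. After a further refinement, the model is semistable and $\Lambda$ is locally free. Fargues' theorem at all $R$-valued points gives $p^2\mathcal F\subset\Lambda$. Hence our sections define global sections of $\Lambda/p$ which generate it. A globally generated bundle of total degree zero on a connected reduced proper curve is trivial.
\end{proof}

\section{Optimal degrees in rank two}\label{sec:two}

From now on let $n=2$ and $\ell_0+\ell_1+\ell_2=0$, and let $p\ge5$ be prime to $d$. The constructions of $\fC$ and $\cA$ then work over $\Z[1/d,\zeta]$. Put $a=(a_0,a_1,a_2,a_3)$, and write $\langle\cdot\rangle$ for the fractional part. We call $j\in(\Z/d)^\times$ \emph{indefinite} if $\sum_i\langle ja_i/d\rangle=2$. We assume that an indefinite $j$ exists. This excludes only the cases of finite monodromy in Schwarz's list.

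Let $\Theta\subset(\Z/d)^\times$ be the group of all $j$ with $ja\equiv\pm\sigma(a)\bmod d$ for some $\sigma$ in the Klein four-group of permutations of the coordinates. Let $e$ be the order of $p$ modulo $\Theta$, and put
\[
q=p^e,\qquad S=\{m\in\Z: p^m\text{ is indefinite}\}.
\]

\begin{theorem}\label{thm:degrees}
There is a finite set $P_d$ of primes, depending only on $d$, such that the following holds.
\begin{enumerate}
\item We have $G\cong\SL_2(\F_q)$. The degrees of the covers on which $E$ has trivial reduction are exactly the multiples of $q^2-1$.
\item If $S=\emptyset$ or $p\notin P_d$, then the degrees of the covers on which $E$ has componentwise trivial reduction are also exactly the multiples of $q^2-1$.
\item If $S=\emptyset$, then $\cE_k$ is strongly semistable. Otherwise, the least degree of a cover on which $E$ has strongly semistable reduction lies between $p$ and $q(q-1)$.
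\item If $S\ne\emptyset$ and $p\notin P_d$, then the degrees of the covers on which $E$ has strongly semistable reduction are exactly the multiples of $q(q-1)$ and the multiples of $q^2-1$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main}, we have to find $G$ and control the ramification of $Y\to C$.

\subsection{Monodromy}
The family \eqref{eq:family} is defined over the $\lambda$-line. Over $\C$, its $\zeta^j$-eigenspace is therefore a representation $V_j$ of the triangle group
\[
\Delta=\langle\gamma_0,\gamma_1,\gamma_2\mid\gamma_i^d=\gamma_0\gamma_1\gamma_2=1\rangle ,
\]
whose commutator subgroup is the fundamental group of the Fermat curve. The $V_j$ are Galois conjugate, and $T\otimes k$ is the reduction of $V_1$. The local monodromies can be read off from the action of the stabilizers of the cusps on the forms \eqref{eq:forms}. Up to a common inversion, the eigenvalues of $\gamma_0,\gamma_1,\gamma_2$ on $V_1$ are
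\begin{equation}\label{eq:eigen}
(\zeta^{-\rho},\zeta^{-a_0}),\qquad(1,\zeta^{d_1}),\qquad(1,\zeta^{d_2}).
\end{equation}

Let $H_j$ be the $\zeta^j$-eigenspace of $H^1_{\mathrm{dR}}(\cA/\fC)$. It is a bundle of rank two and degree zero with a connection, and $H_1=\cE^0$. Its Hodge subbundle has rank $3-\sum\langle ja_i/d\rangle$, by the count used for \eqref{eq:forms}. For indefinite $j$ this is a line bundle $L_j$. Let $\theta_j\colon L_j\to(H_j/L_j)\otimes\Omega^1$ be its Kodaira--Spencer map.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item For indefinite $j$ we have $\theta_j\ne0$ in characteristic zero, and $\deg L_j>0$.
\item If $j'/j\notin\Theta$, the projective monodromy of $(V_j,V_{j'})$ on the Fermat curve is Zariski dense in $\PGL_2\times\PGL_2$.
\item The group $G$ is conjugate to $\SL_2(\F_q)$ in $\mathrm{GL}_2(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eight products of one eigenvalue from each pair in \eqref{eq:eigen} are the $\zeta^{\pm a_i}$, $0\le i\le3$. None equals $1$, so the $V_j$ and their reductions are irreducible. An irreducible representation of $\Delta$ of rank two is determined by its three pairs of eigenvalues. The eight products determine the ordered pairs up to twist by a character. Reordering the pairs acts on $a$ by the maps $\pm\sigma$. Hence $V_j$ and $V_{j'}$, or their reductions, differ by a character if and only if $j'/j\in\Theta$.

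(1) A horizontal $L_j$ would give a $\Delta$-stable line in $V_j$. So $\theta_j\ne0$, and $\deg L_j>0$ by Griffiths' curvature formula. In particular $H_j$ is not semistable. Thus $V_j$ and all its conjugates have infinite image.

(2) If the projective image of $V_j$ normalized a torus, it would be generated by two involutions whose product has finite order, and so it would be finite. Hence it is dense in $\PGL_2$. Now apply Goursat's lemma, and note that $[\Delta,\Delta]$ has finite index.

(3) If the image of $\Delta$ on $T\otimes k$ had order prime to $p$, this representation would lift to one with finite image in characteristic zero. The lift would have the eigenvalues of $V_1$ and so would be $V_1$, a contradiction. By Dickson's theorem the projective image is $\mathrm{PSL}_2(\F_{q'})$ or $\PGL_2(\F_{q'})$ for some $q'$. Taking commutators gives $G=\SL_2(\F_{q'})$. By Schur's lemma, the $p^m$-power map fixes the traces of $G$ if and only if the reductions of $V_{p^m}$ and $V_1$ differ by a character. Hence $q'=q$.
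\end{proof}

A subgroup of $G$ with a nontrivial normal $p$-subgroup lies in a Borel subgroup, which has order $q(q-1)$. We will use this repeatedly.

\subsection{Hasse invariants}
Write $\bar H_m$ and $\bar L_m$ for the special fibers of $H_{p^m}$ and $L_{p^m}$. They are periodic in $m$ with period the order $e'$ of $p$ modulo $d$, which is a multiple of $e$. For $m\notin S$, either Frobenius or Verschiebung gives a horizontal isomorphism $F^*\bar H_m\cong\bar H_{m+1}$. For $m\in S$, Frobenius embeds $F^*(\bar H_m/\bar L_m)$ as a horizontal subbundle of $\bar H_{m+1}$. For consecutive elements $l<m$ of $S$ we thus obtain a horizontal line subbundle
\[
N_m\cong F^{(m-l)*}(\bar H_l/\bar L_l)\subset\bar H_m,\qquad\deg N_m=-p^{m-l}\deg\bar L_l\le-p .
\]
The \emph{Hasse invariant} $h_m\colon N_m\to\bar H_m/\bar L_m$ is nonzero, since $\deg N_m\ne\deg\bar L_m$. We call the point of type 2 given by $\fC_k$ the \emph{Gauss point}.

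\begin{lemma}\label{lem:gauss}
If $S=\emptyset$, then $\cE_k$ is strongly semistable and the Gauss point has decomposition group $G$. If $S\ne\emptyset$, then the Gauss point has nontrivial inertia group.
\end{lemma}

\begin{proof}
If $S=\emptyset$, then $F^{e'*}\cE_k\cong\cE_k$, so $\cE_k$ is strongly semistable. By Theorem \ref{thm:main} and purity, $Y$ extends to an \'etale cover of $\fC$. Its special fiber is smooth and connected, hence irreducible.

Let $S\ne\emptyset$, and let $m$ be its least positive element. Then $F^{m*}\cE_k\cong\bar H_m$ is destabilized by $\bar L_m$. On the other hand, $\cE_k$ is semistable. Indeed, a maximal destabilizing line would be invariant under the Galois group of $\fC_k\to\PP^1_k$. In the coordinates \eqref{eq:forms} it would be spanned by coprime forms $r_0,r_1,r_2$ in $\lambda$ with sum zero, of some degree $b$. Its degree would be
\[
d\Big(\rho-db-\sum_{i:\ \ell_i\nmid r_i}d_i\Big).
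\]
This is negative for $b\ge1$, since $\rho<d$. It is also negative for $b=0$, since at least two $r_i$ are nonzero and $d_i+d_l>\rho$ for $i\ne l$.

Suppose that the inertia at the Gauss point is trivial. Take an equivariant semistable model of $Y$ over $\fC$. Each of its components maps to $\fC_k$ separably or is contracted, so the pullback of $\cE_k$ lies in $\mathcal N$. By Lemmas \ref{lem:lattice} and \ref{lem:JH} it is an iterated extension of trivial bundles. Then $\cE_k$ is strongly semistable, a contradiction.
\end{proof}

The next lemma defines $P_d$. Its proof is a Wronskian count in the manner of Stepanov and of St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{lem:zero}
For $p$ outside a finite set $P_d$ the following holds. If $S\ne\emptyset$, there are $m_0\in S$ and a zero $x\in\fC(k)$ of $h_{m_0}$ such that $\ord_xh_m\le1$ for all $m\in S$, and $h_m(x)\ne0$ unless $m\equiv m_0\bmod e$.
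\end{lemma}

\begin{proof}
For given $d$ there are finitely many $a$ and $j$. All implied constants depend only on $d$, and we may take $p$ large. Choose $m_0$ such that $\delta=-\deg N_{m_0}\ge p$ is maximal. Then $h_{m_0}$ has $\delta-O(1)$ zeros, counted with multiplicity.

The $\theta_j$ remain nonzero modulo $p$ and have $O(1)$ zeros. Write a horizontal local generator of $N_m$ in a basis adapted to $\bar L_m$. This gives an equation $h_m'+g_1h_m+g_2\theta_{p^m}=0$ with regular $g_1,g_2$, where $g_2$ is a unit at each zero of $h_m$. Hence $\ord_xh_m\le1+\ord_x\theta_{p^m}$. So $h_{m_0}$ has $\delta-O(1)$ distinct zeros at which all $h_m$ have order at most one.

We bound the common zeros of $h_{m_0}$ and $h_m$ for $m\not\equiv m_0\bmod e$. Put $j=p^{m_0}$, $j'=p^m$, $b=4d$ and $r=(b+1)^2$. By Lemma \ref{lem:mono}, the connection on $M=\mathrm{Sym}^bH_j\otimes\mathrm{Sym}^bH_{j'}$ is irreducible in characteristic zero. Let $s$ be a nonzero rational section of $L_j^b\otimes L_{j'}^b$, and put $\partial=\nabla_{d/d\lambda}$. Then $s,\partial s,\dots,\partial^{r-1}s$ form a basis over the function field. Write $\partial^rs=\sum\beta_i\partial^is$, and let $M'$ be the subbundle spanned generically by the first $r-1$ basis vectors. For large $p$ these data have good reduction. Outside $O(1)$ points of $\fC_k$, the $\partial^is$ still form a basis and $\lambda$ is an \'etale coordinate.

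A horizontal local generator $\sum c_i\partial^is$ of $N_{m_0}^b\otimes N_m^b$ satisfies
\[
c_{i-1}=-c_i'-\beta_ic_{r-1}\qquad(1\le i\le r-1).
\]
So $c_{r-1}$ is not identically zero. At a common zero of $h_{m_0}$ and $h_m$ the generator is proportional to $s$, that is, $c_1,\dots,c_{r-1}$ vanish. By the recursion, $c_{r-1}$ and its first $r-2$ derivatives vanish there. For $p>r$ it thus has order at least $r-1$. The nonzero map $N_{m_0}^b\otimes N_m^b\to M/M'$ has at most $2b\delta+O(1)$ zeros. Hence there are at most $2\delta/(b+2)+O(1)$ common zeros.

Summing over fewer than $d$ classes $m$ modulo $e'$, we lose at most $\delta/2+O(1)$ zeros of $h_{m_0}$. For large $p$ a zero remains.
\end{proof}

\subsection{Residue discs}\label{sec:disc}
In this subsection $S\ne\emptyset$. Fix $x\in\fC(k)$, and write $W[[z]]$ for the completed local ring at $x$ of the Fermat curve over $W=W(k)$. Let $\bD$ be the residue disc. For $r<1$ with $r\notin p^{\Q}$, let $x_r\in\bD$ be the point with $|z|=r$. It is of type 3.

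Let $\bD^\flat$ be the open unit disc over $\C_p^\flat$ with coordinate $z$. Its perfection is the tilt of the cover of $\bD$ obtained by extracting all $p$-power roots of $z$. By \cite{Sch} we get a surjection $\bD^\flat\to\bD$ of Berkovich spaces, and $Y$ gives an \'etale $G$-torsor $Y^\flat\to\bD^\flat$. A point of $\bD^\flat$ is of type 3 if and only if its image is. Its decomposition group is normal in that of its image, and the quotient is a cyclic $p$-group. Let $x_r^\flat$ be the point over $x_r$.

We choose $z$ in such a way that
\begin{equation}\label{eq:wild}
p\text{ divides }|I_{x_r^\flat}|\text{ for a sequence of radii }r\to1 .
\end{equation}
This is possible. For $r$ close to $1$, the group $I_{x_r}$ contains the inertia group of the Gauss point, so $p$ divides its order by Lemma \ref{lem:gauss}. If $p$ does not divide $|I_{x_r^\flat}|$, then $I_{x_r}$ has a unique quotient of order $p$, and it corresponds to $\mathcal H(x_r)(z^{1/p})$. If this happens for both coordinates $z$ and $z(1+z)$, then $1+z$ is a $p$-th power in $\mathcal H(x_r)$. This is false for $r>|p|$, because $r$ is not a $p$-th power in the value group. So one of the two coordinates satisfies \eqref{eq:wild}.

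We now describe $Y^\flat$ by equations. Consider the prism $\mathfrak S=W[[z,u]]$ with ideal $(u-p)$ and with $\varphi(z)=z^p$, $\varphi(u)=u^p$. Let $\mathfrak M$ be the first prismatic cohomology of $\cA$ over $\mathfrak S$. We use the following facts from \cite[Theorem 1.8]{BS} and \cite[\S4]{ALB}.
\begin{itemize}
\item The module $\mathfrak M$ is finite free, and the cokernel of $\varphi^*\mathfrak M\to\mathfrak M$ is free over $\mathfrak S/(u-p)$.
\item The module $\varphi^*\mathfrak M/u$ with its Frobenius is the crystalline cohomology of $\cA\otimes k[[z]]$.
\item On the perfectoid disc, $H^1_{\text{\'et}}(\cA,\F_p)$ is the sheaf of Frobenius invariants of $\varphi^*\mathfrak M\otimes\Oh^\flat$, where $u$ maps to $p^\flat$.
\end{itemize}
Let $\mathfrak M_m$ be the $\zeta^{p^m}$-eigenspace of $\varphi^*\mathfrak M$. In suitable bases, Frobenius $\varphi^*\mathfrak M_m\to\mathfrak M_{m+1}$ is an invertible matrix times a diagonal matrix with entries $1$ or $u^p-p$. The latter entries correspond to the Hodge subbundle of $\bar H_m$. If both entries are $u^p-p$, we drop this scalar. This only rescales the solutions over $\bD^\flat$ by constants, and modulo $u$ it replaces Frobenius by minus the inverse of Verschiebung.

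Thus $T$ is the sheaf of solutions $(v_m)_{m\in\Z/e'}$ on $\bD^\flat$ of
\begin{equation}\label{eq:lang}
v_{m+1}=A_mv_m^{(p)},\qquad
A_m=\begin{cases}g_m\diag(1,u^p)&m\in S,\\ g_m&m\notin S,\end{cases}
\qquad g_m\in\mathrm{GL}_2(k[[z,u]]).
\end{equation}
Here $(p)$ denotes the entrywise $p$-th power. Modulo $u$, the $A_m$ are the maps $F^*\bar H_m\to\bar H_{m+1}$ of the previous subsection. For $m\in S$, the second basis vector spans $\bar L_m$.

\begin{lemma}\label{lem:ray}
If $y\in\bD^\flat$ has nontrivial inertia group, then the decomposition group of every point on the ray from $y$ to the boundary of $\bD^\flat$ lies in a Borel subgroup of $G$.
\end{lemma}

\begin{proof}
Let $X_m$ be the matrix of functions on $Y^\flat$ whose columns are the $m$-th components of an $\F$-basis of $T$. Then $X_{m+1}=A_mX_m^{(p)}$. By periodicity, $|\det X_m|$ is a nonzero constant. The maximum norm $\nu_m=\|X_m\|$ descends to $\bD^\flat$. It is the maximum of finitely many functions $|c|^{1/i}$ with $c$ analytic on $\bD^\flat$, as one sees from the characteristic polynomials of the entries. So $\nu_m$ is piecewise monomial and nondecreasing along rays towards the boundary. Since $\|A_m\|=1$, the identity $X_{m+1}\,\mathrm{adj}(X_m^{(p)})=(\det X_m)^pA_m$ gives
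\begin{equation}\label{eq:ineq}
|\det X_m|^p\le\nu_{m+1}\nu_m^p .
\end{equation}
At a point of $Y^\flat$, divide $X_m$ by a scalar $b_m$ of absolute value $\nu_m$, and let $\bar X_m\ne0$ be the reduction. Then \eqref{eq:ineq} is strict if and only if $\bar X_{m+1}$ and $\bar X_m^{(p)}$ have the same nonzero kernel.

We claim that \eqref{eq:ineq} is strict at $y$ for all $m$. Let $\sigma\in I_y$ have prime order. It acts on $X_m$ by right multiplication with a matrix $\sigma_m\in\SL_2(k)$, and $\sigma_{m+1}=\sigma_m^{(p)}$. We have $\bar X_m\sigma_m=\chi_m\bar X_m$, where $\chi_m$ is the reduction of $\sigma(b_m)/b_m$. So $\chi_m$ is an eigenvalue of $\sigma_m$. If $\sigma$ has order $p$, then $\chi_m=1$ and $\ker\bar X_m=\mathrm{im}(\sigma_m-1)$, which gives the claim. Otherwise $\chi_m\ne1$, so $b_m$ cannot be chosen constant. Then $y$ is of type 3 and every $\nu_m$ has positive slope at $y$. The claim follows from \eqref{eq:ineq} at a point slightly below $y$.

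By monotonicity the inequalities are strict along the whole ray. Lift the ray to a path in $Y^\flat$. At each point of this path, $\ker\bar X_0$ is a line fixed by the $p^{e'}$-power map, so it is defined over $\F$. Thus $\{v\in T:\|v_0\|<\nu_0\}$ is an $\F$-line. It is defined by an open condition, so it is constant along the path. It is preserved by the stabilizers of all points of the path. By \eqref{eq:wild} it is preserved by an element of order $p$. Hence its stabilizer in $G$ is a Borel subgroup.
\end{proof}

\begin{proposition}\label{prop:ram}
Let $S\ne\emptyset$.
\begin{enumerate}
\item If a point of $C$ of type 2 or 3 has nontrivial inertia group, then its decomposition group lies in a Borel subgroup.
\item If $p\notin P_d$, then some point of type 3 has a full Borel subgroup as inertia group.
\item If $p\notin P_d$, then some point of type 2 has decomposition group $G$.
\end{enumerate}
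\end{proposition}

\begin{proof}
(1) If $p$ divides the order of the inertia group, then the decomposition group has a nontrivial normal $p$-subgroup. Otherwise the point is of type 3 and has the same inertia group as a point of some $\bD^\flat$ above it. Then Lemma \ref{lem:ray} applies.

(2) Take $x$ and $m_0$ from Lemma \ref{lem:zero}, and put $Q=p^{e'}$. Composing \eqref{eq:lang} over one period gives
\[
v_{m_0}=\begin{pmatrix}b_{11}&ub_{12}\\ b_{21}&ub_{22}\end{pmatrix}v_{m_0}^{(Q)},\qquad b_{ij}\in k[[z,u]].
\]
Modulo $u$, the entry $b_{11}$ is a unit times the product of the $h_m^{p^{m_0+e'-m}}$ over all $m\in S$ with $m_0<m\le m_0+e'$. Its order $o$ in $z$ is therefore a nonempty sum of distinct powers $q^i<Q$. Hence
\[
0<\frac{o}{Q-1}\le\frac1{q-1}.
\]
For $r$ close to $1$ we have $|b_{11}|=r^o$ and $|u|<|b_{11}|^{Q+1}$ at $x_r^\flat$. By the contraction principle, the equation
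\[
\eta\,(b_{11}+ub_{12}\eta^Q)=b_{21}+ub_{22}\eta^Q
\]
has a root $\eta\in\mathcal H(x_r^\flat)$ with $|\eta|\le|b_{11}|^{-1}$. It gives a solution $v_{m_0}=(v,\eta v)$ with $v^{1-Q}=b_{11}+ub_{12}\eta^Q$, so that $|v|=r^{-o/(Q-1)}$. The denominator of $o/(Q-1)$ is prime to $p$, is at least $q-1$, and divides $|I_{x_r^\flat}|$.

By (1), the group $I_{x_r}$ lies in a Borel subgroup $\F_q\rtimes\F_q^\times$. By what we have just shown, it surjects onto $\F_q^\times$. Its intersection with $\F_q$ is nonzero by Lemma \ref{lem:gauss}, and it is stable under multiplication by squares. So it is all of $\F_q$.

(3) Choose a prime power $\mu$ which divides $q-1$ but does not divide $q_1-1$ for any proper subfield $\F_{q_1}\subset\F_q$. It exists by Zsigmondy's theorem if $e\ge3$, and trivially otherwise. We saw in (2) that $\mu$ divides $|I_{x_r^\flat}|$. Take a closed subdisc of $\bD^\flat$ of radius greater than $r$, and an equivariant semistable model of $Y^\flat$ over it. The skeleton of the quotient is a finite tree. Directions leaving the skeleton have $p$-groups as stabilizers, since an automorphism of order prime to $p$ of an open disc has a classical fixed point.

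Let $y$ be a lowest vertex such that $\mu$ divides the order of the inertia group on the edge above $y$. Suppose that $D_y$ lies in a Borel subgroup. Its character with values in $\F_q^\times$ defines a tame cyclic cover of the residue line $\PP^1_k$, whose ramification index at $\infty$ is divisible by $\mu$. Such a cover has a second branch point with index divisible by $\mu$. This contradicts the choice of $y$.

So $D_y$ lies in no Borel subgroup. By Lemma \ref{lem:ray}, the inertia is trivial at $y$ and at all points below $y$. Hence $D_y$ is the group of a connected \'etale Galois cover of $\mathbb A^1_k$. It is therefore generated by elements of order $p$, and by Dickson's theorem it is conjugate to some $\SL_2(\F_{q_1})$. The cover is wildly ramified at $\infty$. Its inertia group there thus lies in a Borel subgroup of $\SL_2(\F_{q_1})$. It follows that $\mu$ divides $q_1-1$, so $D_y=G$. The image of $y$ in $\bD$ also has decomposition group $G$. It is of type 2 because $G$ is not solvable.
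\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Every curve has covers of every degree. So each set of degrees in question is closed under taking multiples. Part (1) follows from Lemmas \ref{lem:star} and \ref{lem:mono} and Theorem \ref{thm:main}, because $[G:U]=q^2-1$. In what follows, $\alpha\colon C'\to C$ is a cover on which $E$ has the kind of reduction under discussion.

(2) By Lemma \ref{lem:gauss} or Proposition \ref{prop:ram}(3), there is a point $x$ of type 2 with $D_x=G$. By Theorem \ref{thm:main}, the decomposition group of every point of $C'$ over $x$ is a $p$-group. So all local degrees over $x$ are divisible by $q^2-1$, and so is $\deg\alpha$. The converse follows from (1).

(3) The case $S=\emptyset$ is in Lemma \ref{lem:gauss}, so let $S\ne\emptyset$. By Proposition \ref{prop:ram}(1), Lemma \ref{lem:patch} applies with $N=q(q-1)$. Together with Theorem \ref{thm:main} this gives the upper bound.

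If $\alpha^*T$ is semisimple, then it is unramified. By Lemma \ref{lem:gauss}, all local degrees over the Gauss point are then divisible by $p$. If $\alpha^*T$ is not semisimple, the image of $\pi_1(C')$ has a nontrivial normal $p$-subgroup. Then $\alpha$ factors through $Y/B$ for a Borel subgroup $B$, and $Y/B\to C$ has degree $q+1$. In both cases $\deg\alpha\ge p$.

(4) Let $x$ be as in Proposition \ref{prop:ram}(2). If $\alpha^*T$ is semisimple, all local degrees over $x$ are divisible by $q(q-1)$. Otherwise $\alpha$ factors through a cover $C'\to Y/B$. Choose a point of $Y$ over $x$ with stabilizer $B$, and let $x_1$ be its image in $Y/B$. The points of $C'$ over $x_1$ have unipotent inertia, so their local degrees over $x_1$ are divisible by $q-1$. Hence $q^2-1$ divides $\deg\alpha$.

It follows that the cover found in (3) has degree exactly $q(q-1)$. The degree $q^2-1$ is realized by $C_1$.
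\end{proof}

\section{Two examples on Fermat curves}\label{sec:ex}

We begin with Brenner's bundle.

\begin{corollary}\label{cor:brenner}
Let $E=\Syz(x^2,y^2,z^2)(3)$ on the Fermat curve of degree $d\ge5$, $d\ne6,10$, and let $p\ge5$ be prime to $d$. Then Theorem \ref{thm:degrees} holds with $q$ the least power $p^e$, $e\ge1$, such that $p^e\equiv\pm1\bmod d$. The set $S$ is nonempty if and only if $1/3<\langle p^m/d\rangle<2/3$ for some $m\ge1$.
\end{corollary}

\begin{proof}
Here $a=(1,1,1,d-3)$, so $\Theta=\{\pm1\}$. A unit $j$ is indefinite if and only if $1/3<\langle j/d\rangle<2/3$. Such a unit is $(d-1)/2$ if $d$ is odd, $d/2-1$ if $4\mid d$, and $d/2-2$ otherwise.
\end{proof}

On the Fermat quintic, for example, the least degree of a cover with strongly semistable reduction is $1$ for $p\equiv\pm1\bmod5$. It is $p^4-p^2$ for all but finitely many $p\equiv\pm2\bmod5$.

\begin{remark}\label{rem:HW}
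For $d=5$ and $p=11$ we have $S=\emptyset$ and $q=11$. Every cover with componentwise trivial reduction therefore has degree divisible by $120$, contrary to \cite[Theorem 5.1]{HW}. The covering curve in \cite[\S5]{HW} depends on the three matrices which define the Mustafin variety. Step (3) of the proof of \cite[Lemma 3.8]{HW} enlarges the set of matrices and needs the curve to be symmetric in all of them, so it does not apply to that curve. This does not affect \cite[Theorem 4.3]{HW}.
\end{remark}

Finally we show that Theorem \ref{thm:degrees}(4) is false without the exceptional set.

\begin{proposition}\label{prop:exception}
Let $p=5$, and let $E=\Syz(x^{14},y^{14},z^{14})(21)$ on the Fermat curve of degree $26$. Then $S\ne\emptyset$ and $q(q-1)=600$, but $E$ has strongly semistable reduction on a cover of degree at most $75$.
\end{proposition}

\begin{proof}
We have $a=(7,7,7,5)$, $q=25$ and $e'=4$, and $S$ consists of the odd integers. The form
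\[
(x_0^{-21}w)^5\,\det(\xi,\lambda)^4\,(\ell_0\ell_1\ell_2)(\xi)^{-2}\,(\xi_0\,d\xi_1-\xi_1\,d\xi_0)
\]
is homogeneous of degree $-1$ in the $x_i$. In the charts of Proposition \ref{prop:hodge} it is regular, and it vanishes identically on no fiber. So $L_5\cong\Oh(1)$, and by duality $\deg L_{-5}=26$ as well. Each $h_m$ thus has $25\cdot26-26=624$ zeros. Its divisor is invariant under the Galois group of $\fC_k\to\PP^1_k$, which has order $676$ and acts freely away from the cusps. It is also invariant under permutations of the coordinates. Hence $h_m$ vanishes to order $8$ at each of the $78$ cusps, and nowhere else.

Consider the residue disc of a cusp. For odd $m$, two steps of \eqref{eq:lang} give $v_{m+2}=g'_m\diag(1,u^q)v_m^{(q)}$. Here $g'_m$ is invertible, and its upper left entry is a unit times $z^8$ modulo $u$. Put $\kappa=u^{q/(q+1)}$.

Where $|z|^8\le|\kappa|$, multiply the second coordinate of each $v_m$ by $\kappa$. This turns the matrix into $\kappa$ times an invertible integral matrix, so the inertia is trivial there. Where $|z|^8>|\kappa|$, the contraction argument of Proposition \ref{prop:ram}(2) applies to these two-step equations. It gives an invariant line, on which the first coordinate $v$ satisfies $v^{1-q^2}=z^{8(q+1)}\varepsilon$ for a unit $\varepsilon$ with constant reduction. The decomposition group acts on this line as it does on $z^{-1/3}$. On the other residue discs the same argument applies with $z^8$ replaced by $1$, and the action on the line is trivial. Hence all inertia groups at points of type 3 have order dividing $75$.

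Now let $x$ be a point of type 2 with $I_x\ne1$. Then $D_x$ lies in a Borel subgroup. Let $\chi$ be its character on the line fixed by $I_x$. It defines a cyclic cover of the residue curve with ramification indices dividing $3$. If this curve is $\PP^1_k$, then $\chi^3=1$. At the Gauss point, $\chi$ extends to a character of the Galois group of $k(\lambda)$, because $T$ descends to the $\lambda$-line and the fixed line is canonical. The cube of this character is ramified only at the three points $\ell_i=0$, with indices dividing $26$. So it becomes trivial on the Fermat curve. In all cases $|D_x|$ divides $75$. Lemma \ref{lem:patch} and Theorem \ref{thm:main} finish the proof.
\end{proof}

\end{document}
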